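\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\hbar}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ssc}{S_{\mathrm{sc}}(1)}

\title{The sharp Ehrenfest time in the Egorov theorem\\ for $\h$-pseudodifferential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Heisenberg evolution of a block-diagonal observable under a matrix-valued semiclassical Hamiltonian with isolated eigenvalues, whose classical flows expand at rate at most $\Gamma$. We prove that it differs from the Weyl quantization of the transported principal symbol by $\mathcal O(\h e^{\Gamma|t|}+\h^2e^{3\Gamma|t|})$ in operator norm, for all $|t|\le\frac2{3\Gamma}\log\h^{-1}$, and we give the corresponding bound at every order. No exponent depends on the dimension. A single example provides matching lower bounds at all orders, so this time is optimal up to an additive constant. The time previously known for systems was $\frac1{4\Gamma}\log\h^{-1}$.
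\end{abstract}

\section{Introduction}

A quantum observable is expected to follow the classical motion when the Planck constant $\h$ is small. Egorov's theorem justifies this on bounded time intervals. For unstable motions, the physics literature predicts that the agreement ends after a time of order $\log\h^{-1}$, the Ehrenfest time \cite{Za}. We determine this time, including its constant, for the operator norm approximation of Weyl quantized systems. We first recall the setting.

Let $H=H_0+\h H_1$ be a hermitian symbol on $\R^{2n}$, let $H^w$ be its $\h$-Weyl quantization and put $U_H(t)=e^{-itH^w/\h}$. A bounded observable $Q\sim\sum\h^jQ_j$ evolves according to
\[
Q(t)=U_H(-t)Q^wU_H(t),\qquad \frac d{dt}Q(t)=\frac i\h[H^w,Q(t)].
\]
If $H$ is scalar, solving this equation in powers of $\h$ produces symbols $q_j(t)$. The first one is the composition of $Q_0$ with the Hamiltonian flow $\phi^t$ of $H_0$. Egorov's theorem says that
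\begin{equation}\label{rem}
\E_N(t):=Q(t)-\sum_{j=0}^N\h^jq_j(t)^w
\end{equation}
has norm $\mathcal O(\h^{N+1})$ for bounded $t$.

Suppose that $D\phi^t=\mathcal O(e^{\Gamma|t|})$. After Bambusi, Graffi and Paul \cite{BGP}, Bouzouina and Robert \cite{BR} proved that $\|\E_N(t)\|\le C_N\h^{N+1}e^{(2N+\delta)\Gamma|t|}$, where $\delta$ depends on $n$. For large $N$ this reaches any time below $\frac1{2\Gamma}\log\h^{-1}$. When $H_1=0$ the odd orders disappear, and their method reaches any time below $\frac2{3\Gamma}\log\h^{-1}$, again for large $N$. Guedes Bonthonneau \cite{GB} showed that the scalar Egorov lemma holds on the scale $\frac23$ without particular dynamical or geometric assumptions. (We rely here on the abstract of \cite{GB}, and claim no priority for scalar upper bounds on that scale.) Galkowski and Zworski \cite{GZ} obtain the error $\h^2e^{3\Gamma|t|}$ for scalar operators in Hilbert--Schmidt norm. The same time scale appears in physics, see \cite{SB}.

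For systems, the theorem on bounded intervals is due to Brummelhuis and Nourrigat \cite{BN} when $H_0$ is scalar, and to Bolte and Glaser \cite{BG} when the eigenvalues of $H_0$ do not cross. The best long time result that we know is that of Assal \cite[Theorems 2.2 and 2.5]{A}:
\begin{equation}\label{assal}
\|\E_N(t)\|\le C_N\h^{N+1}e^{(4N+\delta_n)\Gamma|t|}.
\end{equation}
It reaches any time below $\frac1{4\Gamma}\log\h^{-1}$ for large $N$. For $N=0$ it reaches only a time that shrinks as the dimension grows.

Our purpose is to replace \eqref{assal} by the optimal estimate. Under weaker assumptions than those of \cite{A}, we prove
\[
\|\E_0(t)\|\le C\big(\h e^{\Gamma|t|}+\h^2e^{3\Gamma|t|}\big)\qquad\text{for }|t|\le\tfrac2{3\Gamma}\log\h^{-1},
\]
and a similar bound for each $N$. The leading term alone is therefore accurate on the whole range, in every dimension. We also prove that each of these bounds is attained, even by a scalar Hamiltonian. In particular the expansion does not extend to $\Gamma^{-1}\log\h^{-1}$, a time that quantizations adapted to an invariant foliation can reach in special geometries \cite{DZ}.

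There are two difficulties. The first is that a derivative of $q_0(t)$ may cost $e^{\Gamma|t|}$. Beyond $\frac1{2\Gamma}\log\h^{-1}$, the Calder\'on--Vaillancourt theorem does not even show that $q_0(t)^w$ is uniformly bounded. We measure derivatives at a point $z$ in the norm
\begin{equation}\label{metric}
|v|_{t,z}^2=|D\phi^t(z)v|^2+\int_0^te^{\Gamma(t-s)}|D\phi^s(z)v|^2\,ds
\end{equation}
instead. We show that this is a slowly varying and temperate H\"ormander metric, uniformly in $t\ge0$, which satisfies the uncertainty principle as long as $\h e^{3\Gamma t/2}$ is bounded. No hyperbolicity is needed. The norm \eqref{metric} is a finite time relative of the Lyapunov norms of Pesin theory. For Egorov's theorem in the Weyl--H\"ormander calculus, see Prouff \cite{Pr}.

The second difficulty is the matrix structure. We use the semiclassical projections of Helffer and Sj\"ostrand \cite{HS}, as do \cite{BG,A}. In the spirit of adiabatic theory \cite{PST}, we then replace $H$ on each block by a Hamiltonian with scalar principal symbol. The transport matrices are bounded symbols for \eqref{metric}, so they cause no loss.

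Section \ref{results} states the results. Section \ref{scalar} treats scalar principal symbols and Section \ref{general} the general case. Section \ref{optimal} proves the lower bounds. The appendix lists the facts from pseudodifferential calculus that we quote.

\medskip\noindent\textbf{Some notations.} We write $z=(x,\xi)$ and $\{a,b\}=\partial_\xi a\,\partial_xb-\partial_xa\,\partial_\xi b$. The symplectic form is $\sigma(v,u)=\langle Jv,u\rangle$, where $J(x,\xi)=(\xi,-x)$. The Moyal product is $\#$, and $[a,b]_\#=a\#b-b\#a$. The $k$-th differential is $D^ka(z)[v_1,\dots,v_k]$, and $\nabla^ka$ is the family of partial derivatives of order $k$. Operator norms are taken on $L^2(\R^n)\otimes\mathbb C^m$.

\section{Assumptions and main results}\label{results}

Let $g>0$ be an order function, that is, $g(z)\le C\langle z-z'\rangle^Mg(z')$ for some $C,M$. The class $S(g)$ consists of the smooth $m\times m$ matrix functions whose derivatives of all orders are $\mathcal O(g)$, uniformly in $\h\in(0,1]$. We write $Q\in\Ssc$ if $Q\sim\sum_{j\ge0}\h^jQ_j$ in $S(1)$, with $Q_j$ independent of $\h$.

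Fix $\Gamma>0$. Our only dynamical assumption on a real function $\lambda$, with Hamiltonian flow $\phi^t$, is the following.

\medskip\noindent\textbf{(F).} There is $C_0$ such that $\|D\phi^t(z)\|\le C_0e^{\Gamma|t|}$ for all $t\in\R$ and all $z$.

\medskip\noindent By Gronwall's lemma, (F) holds for $\Gamma\ge\sup\|\nabla^2\lambda\|$, which is the constant used in \cite{A}. It may hold for much smaller $\Gamma$. Put
\[
\kappa_j=\lfloor 3j/2\rfloor,\qquad \eps_j(t)=\h^je^{\kappa_j\Gamma|t|},\qquad \tau_\h=\frac2{3\Gamma}\log\h^{-1}.
\]
Thus $\eps_1=\h e^{\Gamma|t|}$, $\eps_2=\h^2e^{3\Gamma|t|}$ and $\eps_{j+2}=\eps_2\eps_j$. The condition $|t|\le\tau_\h$ means $\eps_2(t)\le1$.

\subsection{Hamiltonian with scalar principal symbol}

Here we denote the Hamiltonian by $K$ and assume:

\medskip\noindent\textbf{(K).} $K=\lambda I_m+\h A_0+\dots+\h^{r+1}A_r$, where $\lambda$ is real, the $A_p$ are hermitian, and $\nabla^2\lambda$, $\nabla A_0$, $A_1,\dots,A_r$ belong to $S(1)$.

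\begin{theorem}\label{T1}
Assume (K) and (F). Let $Q\in\Ssc$ and define $q_j(t)$ by \eqref{duhamel}. For every $N\ge0$ there is $C_N$ such that, for $0<\h\le1$ and $|t|\le\tau_\h$,
\begin{equation}\label{main}
\|q_N(t)^w\|\le C_Ne^{\kappa_N\Gamma|t|},\qquad
\|\E_N(t)\|\le C_N\big(\eps_{N+1}(t)+\eps_{N+2}(t)\big).
\end{equation}
\end{theorem}

\subsection{General case}

Let $H=H_0+\h H_1$ and $w=(1+\|\nabla H_0\|^2+\|H_1\|^2)^{1/2}$. We assume:

\medskip\noindent\textbf{(H0).} $H_0$ and $H_1$ are hermitian, and $\nabla^2H_0$, $\nabla H_1$ belong to $S(1)$.

\smallskip\noindent\textbf{(H1).} $\lambda_1,\dots,\lambda_l$ are distinct continuous eigenvalues of $H_0$. There is $\rho>0$ such that, for all $\nu$ and $z$, every other eigenvalue of $H_0(z)$ is at distance at least $\rho\,w(z)^2$ from $\lambda_\nu(z)$.

\medskip\noindent The $\lambda_\nu$ need not exhaust the spectrum, and the remaining eigenvalues may cross each other. Let $\Pi_\nu$ be the eigenprojector of $\lambda_\nu$, let $\phi^t_\nu$ be its flow, and let $P_\nu=\Pi_\nu+\h P_{\nu,1}+\cdots$ be the semiclassical projection recalled in Section \ref{proj}.

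\begin{theorem}\label{T2}
Assume (H0), (H1), and (F) for each $\lambda_\nu$. Let $Q\in\Ssc$ satisfy $Q\sim\sum_\nu P_\nu\#Q\#P_\nu$. There are $\h$-independent symbols $q_j(t)\in S(1)$ such that \eqref{main} holds for all $N\ge0$, $0<\h\le1$ and $|t|\le\tau_\h$. The first one is
\begin{equation}\label{q0}
q_0(t)=\sum_{\nu=1}^lT_\nu(t)^{-1}\big((\Pi_\nu Q_0\Pi_\nu)\circ\phi_\nu^t\big)T_\nu(t),
\end{equation}
where $\partial_tT_\nu=-i(A_{\nu,0}\circ\phi^t_\nu)T_\nu$, $T_\nu(0)=I_m$, and
\begin{equation}\label{A0}
A_{\nu,0}=\Pi_\nu H_1\Pi_\nu+\frac1{2i}\Pi_\nu\{\Pi_\nu,H_0\}\Pi_\nu-i\big[\Pi_\nu,\{\lambda_\nu,\Pi_\nu\}\big].
\end{equation}
\end{theorem}

At leading order the condition on $Q$ can be relaxed.

\begin{corollary}\label{cor}
Let $H$ be as in Theorem \ref{T2}, and let $Q\in\Ssc$ satisfy $Q_0=\sum_\nu\Pi_\nu Q_0\Pi_\nu$. Then
\[
\|Q(t)-q_0(t)^w\|\le C\big(\h e^{\Gamma|t|}+\h^2e^{3\Gamma|t|}\big),\qquad |t|\le\tau_\h .
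\]
This tends to $0$ uniformly for $|t|\le t(\h)$ whenever $\tau_\h-t(\h)\to+\infty$.
\end{corollary}

\begin{remark}
(i) In \cite[Theorem 2.5]{A}, $w$ is bounded and all gaps are bounded below. Hence (H0) and (H1) hold. The $q_j(t)$ are those of \cite{A}, because an asymptotic expansion at fixed $t$ is unique.

(ii) Nothing is lost by the restriction $|t|\le\tau_\h$. For $|t|\ge\tau_\h$, estimate each term of \eqref{rem} separately by \eqref{iso} and the Calder\'on--Vaillancourt theorem. Together with \eqref{main}, this gives $\|\E_N(t)\|\le C_N\h^{N+1}e^{(\frac32(N+1)+k_n)\Gamma|t|}$ for all $t\in\R$, with $k_n$ depending only on $n$.
\end{remark}

For observables of bounded energy, both the gap and (F) are needed only below that energy.

\begin{theorem}\label{T3}
Assume (H0). Let $\lambda$ be a bounded continuous eigenvalue of $H_0$ on an open set $\Omega$. Suppose that on $\Omega$ the function $w$ is bounded and the other eigenvalues stay at distance at least $\rho>0$ from $\lambda$. Suppose that $\Omega_E:=\{z\in\Omega:\lambda(z)\le E\}$ is closed in $\R^{2n}$, and that (F) holds for $z\in\Omega_E$. Let $P$ be the semiclassical projection of $\lambda$ on $\Omega$. If $Q\in\Ssc$, all $Q_j$ are supported in $\Omega_{E'}$ for some $E'<E$, and $Q\sim P\#Q\#P$, then the conclusion of Theorem \ref{T2} holds with $l=1$.
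\end{theorem}

This applies, at every energy, to $-\h^2\Delta\otimes I_m+W(x)$ when $W\in S(1)$ is hermitian and has a uniformly isolated eigenvalue.

\subsection{Optimality}

Choose a real function $\omega$ on $\R$, bounded with all its derivatives, such that $\omega(\xi)=\xi^2/2$ for $|\xi|\le2$ and $|\omega''|\le1$ everywhere. For $n=1$ and $m=2$ let
\begin{equation}\label{pend}
H=\big(\omega(\xi)+(1+\h)\cos x\big)I_2+\operatorname{diag}(0,1).
\end{equation}
This Hamiltonian satisfies the assumptions of Theorem \ref{T2} and of \cite[Theorem 2.5]{A}. Its eigenvalues satisfy $\sup\|\nabla^2\lambda_\nu\|=1$, and we take $\Gamma=1$.

\begin{theorem}\label{T4}
There is a real $b\in C_c^\infty(\R)$ with the following property. For the Hamiltonian \eqref{pend}, the observable $Q=b(x+\xi)I_2$ and every $N\ge0$, there is $t_N>0$ such that
\[
\|\E_N(t)\|\ge\tfrac12\big(\eps_{N+1}(t)+\eps_{N+2}(t)\big)\qquad\text{for }t_N\le t\le\tau_\h-t_N .
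\]
Consequently $\sup_{|t|\le t(\h)}\|\E_N(t)\|\to0$ if and only if $\tau_\h-t(\h)\to+\infty$.
\end{theorem}

\section{Hamiltonian with scalar principal symbol}\label{scalar}

We assume (K) and (F). Replacing $K$ by $-K$ reverses time, so we take $t\ge0$. Constants never depend on $z$, on $\h$ or on the time variables.

\subsection{Formal asymptotic expansion}

With the Moyal coefficients $c_k$ of \eqref{moyal}, we have $\frac i\h[K,a]_\#\sim\sum_{k\ge0}\h^kL_ka$, where
\[
L_ka=i\big(c_{k+1}(\lambda,a)-c_{k+1}(a,\lambda)\big)+i\sum_{p=0}^{\min(k,r)}\big(c_{k-p}(A_p,a)-c_{k-p}(a,A_p)\big).
\]
In particular $L_0a=\{\lambda,a\}+i[A_0,a]$. Since $\lambda$ is scalar, its contribution vanishes for odd $k$. For $k\ge1$, $L_k$ is therefore a differential operator of order at most $k$ if $k$ is odd, and at most $k+1$ if $k$ is even. In both cases \emph{its order is at most $\kappa_k$}. Its coefficients, which act on the left or on the right, belong to $S(1)$.

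The symbols $q_j$ are defined by
\begin{equation}\label{cauchy}
\partial_tq_j=\sum_{k=0}^jL_kq_{j-k},\qquad q_j(0)=Q_j .
\end{equation}
Let $T(t,z)$ be the unitary solution of $\partial_tT=-iA_0(\phi^t(z))T$, $T(0,z)=I_m$, and put
\begin{equation}\label{V}
V(t)a=T(t)^{-1}(a\circ\phi^t)\,T(t).
\end{equation}
The identity $T(t+s,z)=T(t,\phi^s(z))T(s,z)$ shows that $V$ is a group. Its generator is $L_0$. Hence
\begin{equation}\label{duhamel}
q_j(t)=V(t)Q_j+\sum_{k=1}^j\int_0^tV(t-s)L_kq_{j-k}(s)\,ds .
\end{equation}

\subsection{A metric adapted to the flow}

Let $\mu_t$ be the measure on $[0,t]$ that is the sum of $e^{\Gamma(t-s)}ds$ and the Dirac mass at $t$. Write $\|y\|_t$ for the $L^2(\mu_t)$ norm of a continuous path $y$. Then \eqref{metric} reads $|v|_{t,z}=\|s\mapsto D\phi^s(z)v\|_t$. For $0\le s\le t$, the Cauchy--Schwarz inequality and a direct computation give
\begin{equation}\label{CS}
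\int_0^se^{\Gamma(s-s')}|y_1(s')|\,|y_2(s')|\,ds'\le e^{-\Gamma(t-s)}\|y_1\|_t\|y_2\|_t,
\qquad \big\|e^{-\Gamma(t-\cdot)}\big\|_t^2\le1+\Gamma^{-1}.
\end{equation}
We put $X=J\nabla\lambda$. All derivatives of $X$ of order at least one are bounded. We use the chain rule in the form
\begin{equation}\label{chain}
D^k(f\circ\phi^s)[v_1,\dots,v_k]=\sum_{\mathcal P}(D^{|\mathcal P|}f)(\phi^s)\big[(Y_I(s))_{I\in\mathcal P}\big],
\qquad Y_I(s)=D^{|I|}\phi^s[(v_i)_{i\in I}],
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$.

\begin{lemma}\label{flow}
For $0\le s\le t$ and $k\ge2$,
\begin{gather}
|D\phi^s(z)v|\le Ce^{-\Gamma(t-s)/2}|v|_{t,z},\qquad C^{-1}|v|\le|v|_{t,z}\le Ce^{\Gamma t}|v|,\label{f1}\\
|D^k\phi^s(z)[v_1,\dots,v_k]|\le C_ke^{-\Gamma(t-s)}|v_1|_{t,z}\cdots|v_k|_{t,z}.\label{f2}
\end{gather}
\end{lemma}

\begin{proof}
By (F), $|D\phi^s(z)v|\le C_0e^\Gamma|D\phi^{s'}(z)v|$ when $|s-s'|\le1$. If $s\ge t-1$, take $s'=t$. Otherwise, square, multiply by $e^{\Gamma(t-s')}$ and integrate over $s'\in[s,s+1]$. This proves the first estimate in \eqref{f1}. The lower bound for $|v|_{t,z}$ is the case $s=0$, and the upper bound follows from (F).

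We prove \eqref{f2} by induction on $k$, assuming $|v_i|_{t,z}\le1$. Differentiate $\partial_s\phi^s=X\circ\phi^s$ with \eqref{chain}. Variation of constants gives
\[
D^k\phi^s(z)[v_1,\dots,v_k]=\int_0^sD\phi^{s-s'}(\phi^{s'}(z))\sum_{|\mathcal P|\ge2}(D^{|\mathcal P|}X)(\phi^{s'}(z))\big[(Y_I(s'))_{I\in\mathcal P}\big]\,ds'.
\]
Each $Y_I$ here satisfies $\sup|Y_I|+\|Y_I\|_t\le C$. For $|I|=1$ this follows from \eqref{f1}. For $2\le|I|<k$ it follows from the induction hypothesis and \eqref{CS}. In each term, apply (F), use \eqref{CS} on two of the factors, and bound the others by their supremum.
\end{proof}

The dual norm is $|v|^\sigma_{t,z}=\sup_{u\ne0}\sigma(v,u)/|u|_{t,z}$. The next lemma is the main point of the proof.

\begin{lemma}\label{adm}
For all $t\ge0$, all $z,z'$ and all $v\neq0$,
\begin{gather}
\big(|v|_{t,z'}/|v|_{t,z}\big)^{\pm1}\le C\big(1+|z'-z|_{t,z}\big)^2,\label{temp}\\
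|v|_{t,z}\le Ce^{3\Gamma t/2}\,|v|^\sigma_{t,z}.\label{unc}
\end{gather}
\end{lemma}

\begin{proof}
Put $z_s=\phi^s(z)$, $z'_s=\phi^s(z')$ and $\Delta=\|s\mapsto z'_s-z_s\|_t$. Comparing the two linearized equations gives
\[
\big(D\phi^s(z')-D\phi^s(z)\big)v=\int_0^sD\phi^{s-s'}(z'_{s'})\big(DX(z'_{s'})-DX(z_{s'})\big)D\phi^{s'}(z)v\,ds'.
\]
By (F) and \eqref{CS}, the right side is at most $Ce^{-\Gamma(t-s)}\Delta|v|_{t,z}$. Hence $|v|_{t,z'}\le(1+C\Delta)|v|_{t,z}$. Since $\Delta$ is symmetric in $z$ and $z'$, the same holds with $z$ and $z'$ exchanged.

To bound $\Delta$, let $Y(s)=D\phi^s(z)(z'-z)$ and $\gamma(s)=z_s+Y(s)$. Then $\gamma(0)=z'$, and Taylor's formula gives $|\dot\gamma-X(\gamma)|\le C|Y|^2$. Differentiating $\phi^{s-s'}(\gamma(s'))$ in $s'$, we find
\[
\gamma(s)-z'_s=\int_0^sD\phi^{s-s'}(\gamma(s'))\big(\dot\gamma(s')-X(\gamma(s'))\big)\,ds'.
\]
By (F) and \eqref{CS}, this is at most $Ce^{-\Gamma(t-s)}\|Y\|_t^2$. Thus $\Delta\le\|Y\|_t+C\|Y\|_t^2$. Since $\|Y\|_t=|z'-z|_{t,z}$, we obtain \eqref{temp}.

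For \eqref{unc}, write $\Phi_s=D\phi^s(z)$ and choose
\[
u=\int\Phi_s^{-1}J\Phi_sv\,d\mu_t(s).
\]
The matrices $\Phi_s$ are symplectic, so $\sigma(v,u)=\int|\Phi_sv|^2d\mu_t(s)=|v|_{t,z}^2$. Also $\|\Phi_{s'}\Phi_s^{-1}\|\le C_0e^{\Gamma|s-s'|}$ by (F). The Cauchy--Schwarz inequality gives
\[
\frac{|u|^2_{t,z}}{|v|_{t,z}^2}\le C_0^2\iint e^{2\Gamma|s-s'|}d\mu_t(s)\,d\mu_t(s')
\le2C_0^2\int e^{2\Gamma s}d\mu_t(s)\int e^{-2\Gamma s}d\mu_t(s)\le Ce^{2\Gamma t}e^{\Gamma t}.
\]
Therefore $|v|^\sigma_{t,z}\ge\sigma(v,u)/|u|_{t,z}\ge C^{-1}e^{-3\Gamma t/2}|v|_{t,z}$.
\end{proof}

\subsection{Uniform estimates}

For a matrix-valued symbol $a$, put
\[
\|a\|_{k,t}=\max_{0\le p\le k}\ \sup_z\ \sup_{|v_i|_{t,z}\le1}\|D^pa(z)[v_1,\dots,v_p]\|.
\]
The Leibniz rule and \eqref{f1} give
\begin{equation}\label{alg}
\|ab\|_{k,t}\le C_k\|a\|_{k,t}\|b\|_{k,t},\quad \|a\|_{k,t}\le C_k\|a\|_{C^k},\quad
\|\partial^\alpha a\|_{k,t}\le C_{\alpha}e^{|\alpha|\Gamma t}\|a\|_{k+|\alpha|,t}.
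\end{equation}
By Lemma \ref{adm}, Theorem \ref{L2} applies when $\h e^{3\Gamma t/2}\le1$. So there are $C$ and $k_0$ such that
\begin{equation}\label{bound}
\|a^w\|\le C\|a\|_{k_0,t}\qquad\text{for }0\le t\le\tau_\h .
\end{equation}

\begin{lemma}\label{transport}
For $0\le s\le t$ and $k\ge0$, we have $\|V(s)a\|_{k,t}\le C_k\|a\|_{k,t-s}$.
\end{lemma}

\begin{proof}
Let $|v_i|_{t,z}\le1$. The definition \eqref{metric} gives $|D\phi^s(z)v|_{t-s,\phi^s(z)}\le|v|_{t,z}$, since the left side only omits the integral over $[0,s]$. For $|I|\ge2$, \eqref{f1} and \eqref{f2} give
\[
|Y_I(s)|_{t-s,\phi^s(z)}\le Ce^{\Gamma(t-s)}|Y_I(s)|\le C.
\]
By \eqref{chain}, $\|a\circ\phi^s\|_{k,t}\le C_k\|a\|_{k,t-s}$.

It remains to show that $\|T(s)\|_{k,t}\le C_k$; the same then holds for $T(s)^{-1}=T(s)^*$. The case $k=0$ is clear. For $k\ge1$, differentiating the equation for $T$ gives
\[
D^kT(s)[v]=-i\int_0^sT(s)T(s')^{-1}\sum_{\emptyset\ne I\subset\{1,\dots,k\}}D^{|I|}(A_0\circ\phi^{s'})[v_I]\;D^{k-|I|}T(s')[v_{I^c}]\,ds',
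\]
where $v_I=(v_i)_{i\in I}$. Since $\nabla A_0\in S(1)$, formula \eqref{chain} and Lemma \ref{flow} bound $D^{|I|}(A_0\circ\phi^{s'})[v_I]$ by $Ce^{-\Gamma(t-s')/2}$. Its integral over $[0,t]$ is bounded independently of $t$. We conclude by induction on $k$.
\end{proof}

\begin{proposition}\label{symb}
For all $j,k\ge0$ and $t\ge0$, we have $\|q_j(t)\|_{k,t}\le C_{j,k}e^{\kappa_j\Gamma t}$. The constants are uniform when $Q_0,\dots,Q_j$ stay in a bounded subset of $S(1)$.
\end{proposition}

\begin{proof}
Since $|v|_{0,z}=|v|$, Lemma \ref{transport} gives $\|V(t)Q_j\|_{k,t}\le C$. This settles $j=0$. Assume the claim for the indices below $j$, and let $1\le p\le j$. The operator $L_p$ has order at most $\kappa_p$, and $\kappa_p+\kappa_{j-p}\le\kappa_j$. So \eqref{alg} gives
\begin{equation}\label{Lq}
\|L_pq_{j-p}(s)\|_{k,s}\le Ce^{\kappa_j\Gamma s}.
\end{equation}
By Lemma \ref{transport}, $\|V(t-s)L_pq_{j-p}(s)\|_{k,t}$ obeys the same bound. Insert this in \eqref{duhamel} and integrate, using $\kappa_j\ge1$.
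\end{proof}

In particular, by \eqref{alg},
\begin{equation}\label{iso}
\|\partial^\alpha q_j(t)\|_{L^\infty}\le C_{j,\alpha}e^{(\kappa_j+|\alpha|)\Gamma t}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

The first estimate in \eqref{main} follows from Proposition \ref{symb} and \eqref{bound}. For the second, put $q^{(N)}=\sum_{j\le N}\h^jq_j$ and let $0\le s\le t\le\tau_\h$. Let $M>N+r+1$. By \eqref{cauchy},
\begin{equation}\label{defect}
\frac i\h[K,q^{(N)}(s)]_\#-\partial_sq^{(N)}(s)=\sum_{j=0}^N\ \sum_{k=N+1-j}^{M-1}\h^{j+k}L_kq_j(s)+\varrho_M(s),
\end{equation}
where $\varrho_M=\sum_{j\le N}\h^j\big(\frac i\h[K,q_j]_\#-\sum_{k<M}\h^kL_kq_j\big)$.

The symbol $\varrho_M$ is a sum of Moyal remainders, of order $M+1$ for $\lambda$ and of order $M-p\ge1$ for $A_p$. By \eqref{crude}, \eqref{iso} and $e^{\Gamma s}\le\h^{-2/3}$,
\[
\|\varrho_M(s)^w\|\le C\h^Me^{(\kappa_N+M+1+k_n)\Gamma s}\le C\h^{\frac M3-\frac23(\kappa_N+1+k_n)}.
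\]
We fix $M$ so large that this is $\mathcal O(\h^{N+1})$.

In the double sum we have $k\ge1$ and $j+k\ge N+1$. By \eqref{Lq} and \eqref{bound}, the quantization of the $(j,k)$ term has norm at most $C\eps_{j+k}(s)$. Moreover $\eps_{p+2}(s)\le\eps_p(s)$ for every $p$. So the quantization of \eqref{defect} has norm at most $C(\eps_{N+1}(s)+\eps_{N+2}(s))$.

Now differentiate $U_K(s-t)\,q^{(N)}(s)^w\,U_K(t-s)$ in $s$, on Schwartz functions, and integrate over $[0,t]$. Since $\|Q^w-q^{(N)}(0)^w\|=\mathcal O(\h^{N+1})$, we get
\[
\|\E_N(t)\|\le C\h^{N+1}+C\int_0^t\big(\eps_{N+1}(s)+\eps_{N+2}(s)\big)ds\le C'\big(\eps_{N+1}(t)+\eps_{N+2}(t)\big).\eqno\square
\]

\section{General case}\label{general}

We assume (H0) and (H1), fix one eigenvalue $\lambda=\lambda_\nu$, and drop the index $\nu$. The function $w\ge1$ is Lipschitz, so its powers are order functions. Both $\nabla H_0$ and $H_1$ belong to $S(w)$.

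\subsection{Semiclassical projections}\label{proj}

Put $Z=H_0-\lambda$ and $\Pi^\perp=I_m-\Pi$. Let $R$ be the inverse of $Z$ on the range of $\Pi^\perp$, extended by zero on the range of $\Pi$.

\begin{lemma}\label{eig}
The functions $\lambda$, $\Pi$ and $R$ are smooth, and $\nabla\Pi\in S(w^{-1})$, $\nabla\lambda\in S(w)$, $\nabla^2\lambda\in S(1)$, $R\in S(w^{-2})$.
\end{lemma}

\begin{proof}
Fix $z_0$ and take the circle of centre $\lambda(z_0)$ and radius $\rho w(z_0)^2/2$. For $z$ near $z_0$, it encloses $\lambda(z)$ and no other eigenvalue. Hence
\[
\Pi=\frac1{2\pi i}\oint(\zeta-H_0)^{-1}d\zeta,\qquad R=\frac1{2\pi i}\oint(H_0-\zeta)^{-1}\frac{d\zeta}{\zeta-\lambda}.
\]
At $z_0$ the resolvent is $\mathcal O(w^{-2})$ on the circle. Each of its $z$-derivatives of positive order is a sum of products of $p+1$ resolvents and $p\ge1$ derivatives of $H_0$, and so is $\mathcal O(w^{-3})$. This gives the claim for $\Pi$. Next, $\lambda=\operatorname{tr}(\Pi H_0)/\operatorname{tr}\Pi$ is smooth and $\partial\lambda=\operatorname{tr}(\Pi\,\partial H_0)/\operatorname{tr}\Pi$, which gives the claims for $\lambda$. Differentiating the second integral in the same way gives the claim for $R$.
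\end{proof}

We use the following known fact \cite{HS,BN,PST}. On any open set where $\lambda$ is an isolated eigenvalue of constant multiplicity, there is a unique formal series $P=\sum_{j\ge0}\h^jP_j$ with smooth coefficients such that
\begin{equation}\label{P}
P_0=\Pi,\qquad P\#P=P=P^*,\qquad H\#P=P\#H.
\end{equation}
The construction is local and needs no growth condition. To estimate the coefficients, let
\[
\mathcal J=\{a\in S(w^{-1}):\ Za\in S(w)\text{ and }aZ\in S(w)\}.
\]

\begin{lemma}\label{Pj}
The class $\mathcal J$ contains $\partial^\alpha P_j$ whenever $j+|\alpha|\ge1$.
\end{lemma}

\begin{proof}
Since $\nabla Z\in S(w)$, the class $\mathcal J$ is stable under differentiation. It is also stable under products, and under multiplication by $\Pi$ on either side. Differentiating $Z\Pi=\Pi Z=0$ shows that $\nabla\Pi\in\mathcal J$.

Let $j\ge1$ and assume the claim for smaller indices. At order $\h^j$, \eqref{P} reads
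\[
\Pi P_j+P_j\Pi-P_j=-G_j,\qquad [Z,P_j]=-F_j .
\]
Here $G_j$ is a combination of products of two factors $\partial^\alpha P_p$ with $p<j$ and $p+|\alpha|\ge1$. So $G_j\in\mathcal J$. The symbol $F_j$ is a combination of products of a factor $\partial^\alpha P_p$, $p<j$, and a factor $\partial^\beta H_k$ with $k+|\beta|\ge1$. So $F_j\in S(w)$. The first equation determines the diagonal blocks of $P_j$ and the second the off-diagonal blocks:
\[
P_j=-\Pi G_j\Pi+\Pi^\perp G_j\Pi^\perp+\Pi F_jR-RF_j\Pi .
\]
Each term lies in $\mathcal J$, because $R\in S(w^{-2})$, $ZR=RZ=\Pi^\perp$ and $Z\Pi=0$.
\end{proof}

\subsection{Block-diagonalization}

Define the formal series
\[
K_\infty=P\#H\#P+(I_m-P)\#\lambda\#(I_m-P).
\]
Its coefficients are hermitian, and \eqref{P} gives
\begin{equation}\label{inter}
H\#P=P\#K_\infty=K_\infty\#P .
\end{equation}

\begin{lemma}\label{Kinf}
We have $K_\infty=\lambda I_m+\sum_{p\ge0}\h^{p+1}A_p$, where $A_0$ is given by \eqref{A0}. Moreover $A_0\in S(w)$, $\nabla A_0\in S(1)$, and $A_p\in S(1)$ for $p\ge1$.
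\end{lemma}

\begin{proof}
Expanding the definition gives
\[
K_\infty=\lambda+P\#Z\#P+\h\,P\#H_1\#P-[P,[P,\lambda]_\#]_\#.
\]
For $F=Z$ or $F=H_1$, the coefficients of $P\#F\#P$ are combinations of terms $\partial^\alpha P_j\,\partial^\beta F\,\partial^{\alpha'}P_k$, in which $\beta\ne0$ forces $(\alpha,\alpha')\ne0$. Each outer factor is either $\Pi$ or an element of $\mathcal J$.

If $\beta\ne0$, the term lies in $S(w^{-1})S(w)\subset S(1)$. If $\beta=0$ and $F=Z$, it either vanishes or lies in $\mathcal JZ\mathcal J\subset S(1)$. If $\beta=0$ and $F=H_1$, it lies in $S(1)$ unless it is $\Pi H_1\Pi$. This last symbol is in $S(w)$ and its gradient is in $S(1)$. Finally, the coefficients of $[P,\lambda]_\#$ lie in $S(1)$, since both factors are differentiated in every term. This proves the bounds.

The series $P\#Z$ starts with $\h(\frac1{2i}\{\Pi,Z\}+P_1Z)$. Multiplying it by $P$ on both sides, we see that $P\#Z\#P$ starts with $\frac\h{2i}\Pi\{\Pi,Z\}\Pi$. Here $Z$ can be replaced by $H_0$, since $\Pi(\partial\Pi)\Pi=0$. Also $[P,\lambda]_\#$ starts with $i\h\{\lambda,\Pi\}$. This gives \eqref{A0}.
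\end{proof}

The following lemma passes from formal identities to operators.

\begin{lemma}\label{red}
Let $H$ satisfy (H0), let $K$ satisfy (K), and let $B,Q\in S(1)$. Suppose that
\begin{equation}\label{three}
H\#B-B\#K,\qquad K\#B-B\#K,\qquad Q-B\#Q\#B^*
\end{equation}
belong to $\h^{r+1}S(1)$. Then $\|U_H(-t)Q^wU_H(t)-U_K(-t)Q^wU_K(t)\|\le C(1+|t|)\h^r$ for all $t\in\R$.
\end{lemma}

\begin{proof}
For $F=H$ and for $F=K$, differentiating $U_F(t-s)B^wU_K(s)$ in $s$ gives $U_F(t)B^w=B^wU_K(t)+\mathcal O(|t|\h^r)$. Hence $U_H(-t)B^w=U_K(-t)B^w+\mathcal O(|t|\h^r)$. Use this identity and its adjoint on the two sides of $Q^w=B^wQ^w(B^w)^*+\mathcal O(\h^{r+1})$.
\end{proof}

\subsection{Proofs of Theorems \ref{T2} and \ref{T3} and of Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{cor}]
By Borel's lemma, choose $Q^{(\nu)}\in\Ssc$ with expansion $P_\nu\#Q\#P_\nu$. Then $Q-\sum_\nu Q^{(\nu)}$ is $\mathcal O(\h^\infty)$ in the theorem and $\mathcal O(\h)$ in the corollary. By linearity, it suffices to prove the theorem for one eigenvalue and for $Q\sim P\#Q\#P$.

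Given $N$, take $r=N+1$ and put
\[
B=\sum_{j\le r}\h^jP_j,\qquad K=\lambda I_m+\sum_{p\le r}\h^{p+1}A_p.
\]
By Lemmas \ref{eig} and \ref{Kinf}, $K$ satisfies (K). We check \eqref{three}. The condition on $Q$ is clear. In the other two expressions, the terms of order at most $r$ cancel by \eqref{inter}.

What remains consists of Moyal remainders of some order $k\ge0$ between $\h^pF_p$ and $\h^jP_j$. Here $F_p$ is the coefficient of $\h^p$ in $H$ or $K$, $j\le r$, and $p+j+k\ge r+1\ge2$. If $p=0$ then $k\ge1$, and if $p=1$ then $j+k\ge1$. In both cases $\nabla^kF_p\in S(w)$ and $\nabla^kP_j\in S(w^{-1})$. If $p\ge2$, both factors lie in $S(1)$. By \eqref{moyal}, all these remainders lie in $\h^{r+1}S(1)$.

Lemma \ref{red} now replaces $H$ by $K$, with an error $C(1+|t|)\h^{N+1}\le C'\eps_{N+1}(t)$. We conclude by Theorem \ref{T1}. The symbol $q_j$ depends only on $\lambda,A_0,\dots,A_j$ and $Q_0,\dots,Q_j$, so it does not depend on the choice of $N\ge j$. Formula \eqref{q0} follows from \eqref{V}.
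\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The proofs of Lemmas \ref{eig}--\ref{Kinf} are pointwise. They show that $\lambda$, $P_j$ and $A_p$ are bounded on $\Omega$ together with all their derivatives. The flow of $\lambda$ preserves the closed set $\Omega_E$ and is complete on it.

Choose $E'<E_1<E_2<E$ and a smooth $f$ such that $0\le f'\le1$, $f(s)=s$ for $s\le E_1$, and $f'(s)=0$ for $s\ge E_2$. With $r=N+1$, put
\[
\tilde\lambda=f(\lambda),\qquad K=\tilde\lambda I_m+f'(\lambda)\sum_{p\le r}\h^{p+1}A_p\qquad\text{on }\Omega,
\]
and extend both by the constant $f(E_2)$. Since $\Omega_{E_2}$ is closed, $K\in S(1)$. The flow of $\tilde\lambda$ is $z\mapsto\phi^{tf'(\lambda(z))}(z)$ on $\Omega_E$, and it is the identity outside $\Omega_{E_2}$. Its differential is bounded by $C_0e^{\Gamma|t|}+C|t|$. So (K) and (F) hold. On the open set $\{\tilde\lambda<E_1\}$ we have $K=K_\infty$ modulo $\h^{r+2}$.

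Take $\chi\in C_c^\infty((-\infty,E_1))$ equal to $1$ near $[\inf\lambda,E']$. By the functional calculus in the appendix, the symbol of $\chi(K^w)$ has an expansion $\Xi$ that commutes with $K$. Its coefficients are supported in $\{\tilde\lambda\in\operatorname{supp}\chi\}$, and $\Xi=I_m$ near $\Omega_{E'}$. Let $B$ be the series $P\#\Xi$, truncated after order $\h^r$. By \eqref{inter}, modulo $\h^{r+1}$,
\[
H\#P\#\Xi=K\#P\#\Xi=P\#K\#\Xi=P\#\Xi\#K .
\]
Also $B=P$ modulo $\h^{r+1}$ near $\Omega_{E'}$. So the terms of order at most $r$ in \eqref{three} cancel. The coefficients of $B$ lie in $S(w^{-1})$, because $w$ is bounded on their support. The remainders therefore lie in $\h^{r+1}S(1)$, as in the previous proof.

We conclude by Lemma \ref{red} and Theorem \ref{T1}. The $q_j(t)$ are supported in the invariant set $\Omega_{E'}$, near which $f(\lambda)=\lambda$. They are thus given by the same formulas as before.
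\end{proof}

\section{Optimality}\label{optimal}

We prove Theorem \ref{T4}. The constant matrix in \eqref{pend} commutes with $Q$ and with the rest of $H$. So we may work with $m=1$ and
\[
K=\lambda+\h\cos x,\qquad\lambda=\omega(\xi)+\cos x,\qquad Q=b\circ y,\qquad y(x,\xi)=x+\xi.
\]
The operators $L_k$ are real, $V(t)a=a\circ\phi^t$, and for $|\xi|<2$,
\[
L_1=\sin x\,\partial_\xi,\qquad L_2=\tfrac1{24}\sin x\,\partial_\xi^3 .
\]
Let $z_*=(\pi/2,-\sqrt2)$. Its trajectory $(x(s),\xi(s))$ lies on the stable separatrix of the pendulum:
\[
\xi(s)=-2\sin(x(s)/2),\qquad\tan(x(s)/4)=e^{-s}\tan(\pi/8).
\]
For $s\ge0$ we have $0<x(s)\le\pi/2$ and $|\xi(s)|<2$, and $\phi^s(z_*)\to0$ exponentially.

\begin{lemma}\label{low}
There is a real $b\in C_c^\infty(\R)$ such that, for every $j\ge1$, $q_j(t,z_*)\ge e^{\kappa_jt}$ for all sufficiently large $t$.
\end{lemma}

\begin{proof}
Iterating \eqref{duhamel} gives
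\[
q_j(t)=\sum_{\substack{k_1+\dots+k_p=j\\ k_i\ge1}}\ \int_{0\le s_1\le\dots\le s_p\le t}V(s_1)L_{k_1}V(s_2-s_1)\cdots L_{k_p}V(t-s_p)Q\,ds .
\]
Put $\theta_t=y(\phi^t(z_*))$. It follows that
\[
q_j(t,z_*)=\sum_{k\le\kappa_j}d_{j,k}(t)\,b^{(k)}(\theta_t),
\]
with real coefficients independent of $b$. Apply Proposition \ref{symb} to $b(\theta)=(\theta-\theta_t)^k\chi(\theta-\theta_t)$, where $\chi$ is a fixed cutoff equal to $1$ near $0$. This gives $|d_{j,k}(t)|\le C_je^{\kappa_jt}$.

We compute the top coefficient. The order of $L_k$ falls short of $3k/2$ by $\frac12$ for $k=1$, by $0$ for $k=2$, and by at least $1$ for $k\ge3$. So only the terms in which every $k_i\in\{1,2\}$, with at most one $k_i=1$, contribute to $d_{j,\kappa_j}$. In these terms every derivative must fall on $b$. Put $\eta(t,s)=\partial_\xi(y\circ\phi^{t-s})(\phi^s(z_*))$ and
\[
\Theta_1=\int_0^t\sin x(s)\,\eta(t,s)\,ds,\qquad\Theta_3=\frac1{24}\int_0^t\sin x(s)\,\eta(t,s)^3\,ds .
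\]
Summing the integrals over simplices, we obtain
\[
d_{2p,3p}=\Theta_3^p/p!,\qquad d_{2p+1,3p+1}=\Theta_1\Theta_3^p/p!.
\]

Now $\eta(t,s)=u_1(t)+u_2(t)$, where $u$ solves the linearized system $\dot u_1=u_2$, $\dot u_2=(\cos x)u_1$ along the trajectory, with $u(s)=(0,1)$. Since $0\le\cos x\le1$ there, both components stay nonnegative, and $\dot u_1+\dot u_2\ge(\cos x)(u_1+u_2)$. As $1-\cos x(s)$ is integrable, $\eta(t,s)\ge ce^{t-s}$ with $c>0$. Hence $d_{j,\kappa_j}(t)\ge e^{\kappa_jt}/C_j$ for $t\ge1$, after increasing $C_j$.

The sequence $\kappa_j$ is strictly increasing. So we can choose positive numbers $\beta_0,\beta_1,\dots$ recursively such that
\[
\beta_{\kappa_j}/C_j\ge2+C_j\sum_{k<\kappa_j}\beta_k\qquad\text{for all }j\ge1 .
\]
Borel's lemma gives $b$ with $b^{(k)}(0)=\beta_k$ for all $k$. Since $\theta_t\to0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
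Let $0\le t\le\tau_\h$. Write $|v|^2_{t,z_*}=\vartheta\,G(v)$, where $G$ is a positive quadratic form of determinant one on $\R^2$. Then $|v|_{t,z_*}=\vartheta|v|^\sigma_{t,z_*}$, so \eqref{unc} gives $\h\vartheta\le C\eps_2(t)^{1/2}\le C$. Let $\psi$ be the normalized Gaussian whose Wigner function is $(\pi\h)^{-1}e^{-G(z-z_*)/\h}$. By \eqref{temp} and the mean value theorem,
\[
|a(z_*+v)-a(z_*)|\le C\|a\|_{1,t}\,|v|_{t,z_*}(1+|v|_{t,z_*})^2 .
\]
Integrating against the Wigner function, we get
\[
|\langle a^w\psi,\psi\rangle-a(z_*)|\le C(\h\vartheta)^{1/2}\|a\|_{1,t}\le C\eps_2(t)^{1/4}\|a\|_{1,t}.
\]
Apply this to $a=\h^{N+1}q_{N+1}(t)+\h^{N+2}q_{N+2}(t)$, and put $\eps=\eps_{N+1}(t)+\eps_{N+2}(t)$. Proposition \ref{symb} gives $\|a\|_{1,t}\le C\eps$. Lemma \ref{low} gives $a(z_*)\ge\eps$ for large $t$. Theorem \ref{T1} at order $N+2$ gives $\|\E_N(t)-a^w\|\le C\eps_2(t)\,\eps$. Therefore, for large $t\le\tau_\h$,
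\[
\|\E_N(t)\|\ge\big(1-C\eps_2(t)^{1/4}\big)\eps .
\]
Since $\eps_2(t)=e^{-3(\tau_\h-t)}$, this proves the lower bound.

One of the integers $N+1$, $N+2$ is even, say equal to $2p$. At $t=\tau_\h-L$ we have $\eps_{2p}(t)=e^{-3pL}$, which does not depend on $\h$. So for each fixed $L\ge t_N$, the error at time $\tau_\h-L$ stays bounded away from zero as $\h\to0$. This gives the ``only if'' part. The ``if'' part follows from \eqref{main}.
\end{proof}

\begin{remark}
The following solvable example shows that the failure can persist at all later times. Let $F\in C_c^\infty(\R)$ be real and equal to $x^3/3$ near $0$. Put
\[
K=-x(\xi-F'(x)),\qquad Q^w=e^{iF/\h}e^{i\h D_x}e^{-iF/\h}.
\]
The change of variable $\xi\mapsto\xi-F'(x)$ linearizes the flow, so (K) and (F) hold with $\Gamma=1$. Moreover $K^w=e^{iF/\h}(-x\xi)^we^{-iF/\h}$. With $\delta=\h e^t$, the exact Weyl symbol of $Q(t)$ is therefore $q_0(t)e^{-i\Psi_\delta(x)/\h}$, where
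\[
q_0(t)=e^{ie^t(\xi-F'(x))},\qquad\Psi_\delta(x)=F(x+\tfrac\delta2)-F(x-\tfrac\delta2)-\delta F'(x).
\]
Both $Q(t)$ and $q_0(t)^w$ are weighted translations by $\delta$, so $\|\E_0(t)\|=\sup_x|e^{-i\Psi_\delta(x)/\h}-1|$.

The function $\Psi_\delta$ has compact support, and $\Psi_\delta(0)=\delta^3/12$ for small $\delta$. The quantity $\sup|\Psi_\delta|$ is continuous in $\delta$, is positive for $\delta>0$ (take the Fourier transform), and tends to infinity with $\delta$. Hence, for small $\h$, we have $\sup|\Psi_\delta|\ge\pi\h$ and $\|\E_0(t)\|=2$ for \emph{every} $t\ge\tau_\h+2$.
\end{remark}

\appendix
\section{Review of the pseudodifferential calculus}

We use the quantization
\[
a^wu(x)=(2\pi\h)^{-n}\iint e^{i\langle x-y,\xi\rangle/\h}a\big(\tfrac{x+y}2,\xi\big)u(y)\,dy\,d\xi .
\]
The composition and boundedness results below pass from scalars to matrices entry by entry.

\subsection*{Composition}
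Put
\[
c_k(a,b)=(2i)^{-k}\sum_{|\alpha|+|\beta|=k}\frac{(-1)^{|\beta|}}{\alpha!\beta!}\,\partial_\xi^\alpha\partial_x^\beta a\;\partial_x^\alpha\partial_\xi^\beta b .
\]
If $a$ is scalar, then $c_k(b,a)=(-1)^kc_k(a,b)$. Let $a,b$ belong to some class $S(g)$, and suppose that $\nabla^Ma\in S(g_1)$ and $\nabla^Mb\in S(g_2)$. Then
\begin{equation}\label{moyal}
\mathcal R_M(a,b):=a\#b-\sum_{k<M}\h^kc_k(a,b)\in\h^MS(g_1g_2).
\end{equation}
There is an integer $k_n$, depending only on $n$, such that $\|a^w\|\le C\|a\|_{C^{k_n}}$ (the Calder\'on--Vaillancourt theorem) and
\begin{equation}\label{crude}
\|\mathcal R_M(a,b)^w\|\le C_M\h^M\|\nabla^Ma\|_{C^{k_n}}\|\nabla^Mb\|_{C^{k_n}} .
\end{equation}
Estimates \eqref{moyal} and \eqref{crude} follow from Taylor's formula for $e^{i\h\sigma(D)/2}$ and the uniform continuity of this operator on symbol classes. See \cite[Chapter 4]{Zw} and \cite[Theorem A.1]{BR}.

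\subsection*{$L^2$ boundedness}
\begin{theorem}[H\"ormander]\label{L2}
Let $(|\cdot|_z)_{z\in\R^{2n}}$ be a continuous family of Euclidean norms, with symplectic duals $|\cdot|^\sigma_z$. Suppose that for all $z,z'$ and $v\ne0$,
\[
(|v|_{z'}/|v|_z)^{\pm1}\le C_1(1+|z'-z|_z)^2,\qquad\h|v|_z\le C_1|v|_z^\sigma .
\]
There are $C$ and $k_0$, depending only on $n$, $m$ and $C_1$, such that
\[
\|a^w\|\le C\max_{k\le k_0}\ \sup_z\ \sup_{|v_i|_z\le1}\|D^ka(z)[v_1,\dots,v_k]\|
\]
whenever all these seminorms, for every $k$, are finite.
\end{theorem}
Indeed, $a^w$ is unitarily equivalent to the Weyl quantization of $a(\sqrt\h\,\cdot)$ with $\h=1$. The metric $g_z(v)=C_1^{-1}\h|v|^2_{\sqrt\h z}$ satisfies $g\le g^\sigma$. It is slowly varying and temperate, with constants depending only on $C_1$. So \cite[Theorem 18.6.3]{Ho} applies. Its bound depends on the metric only through these constants; see also \cite[Theorem 2.5.1]{Le} and the appendices of \cite{Pr}.

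\subsection*{Propagators and functional calculus}
Let $F$ be hermitian with $\nabla^2F\in S(1)$, and let $\mathcal N=1+|x|^2+|\h D_x|^2$. By \eqref{moyal}, the operators $F^w\mathcal N^{-1}$ and $[F^w,\mathcal N^k]\mathcal N^{-k}$ are bounded on the domain of every power of $\mathcal N$. It follows that $F^w$ is essentially self-adjoint on the Schwartz space \cite[Theorem X.37]{RS}, and that $U_F(t)$ acts smoothly on that space \cite{MR}. This justifies our differentiations in time.

Let $K\in\Ssc$ be hermitian with scalar principal symbol $\lambda$, and let $\chi\in C_c^\infty(\R)$. Then $\chi(K^w)$ has a symbol in $\Ssc$. Its principal part is $\chi(\lambda)I_m$. Each further coefficient is a finite sum of terms $a\,\chi^{(k)}(\lambda)$ with $k\ge1$ and $a\in S(1)$. This is \cite[Theorem 8.7]{DS} for $m=1$. The proof is the same for matrices, since $(\lambda-\zeta)^{-1}$ is scalar.

\end{document}
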